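# Lie type phase spaces are Hopf algebroids: a short proof by operators on $U(\mathfrak g)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meljanac, Škoda and Stojić showed that the phase space $U(\mathfrak g)\sharp\hat S(\mathfrak g^*)$ is a formally completed symmetric Hopf algebroid over $U(\mathfrak g)$. We give a short proof that uses only the Poincaré–Birkhoff–Witt theorem and classical formulas for the exponential. The left completion of the phase space is the algebra of all linear operators on $U(\mathfrak g)$, and there the coproduct is composition with the multiplication of $U(\mathfrak g)$. This description also shows that the fully completed variant of their theorem is false as printed, and it yields a corrected version.

## 1. Known results and what is new

The result in question is Theorem 5 of Meljanac, Škoda and Stojić [MSS], in the numbering of the arXiv version. I know of two approaches to it.

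The proof in [MSS] starts from the Weyl algebra realization of [DMSS]. It shows that source and target commute by a computation with Bernoulli numbers, and derives a family of identities for a matrix $\mathcal O$. It then proves a nondegeneracy theorem for balanced tensor products, using a Hopf pairing from [Šk], dual bases and a minimal bidegree argument. The axioms are checked from these results.

Stojić's thesis [St1] treats the phase space as an internal Hopf algebroid in a category of filtered cofiltered vector spaces (see the accounts in [St2, ŠS]). This approach uses Yetter–Drinfeld module algebras and the scalar extension theorem of Lu [Lu] and Brzeziński–Militaru [BM], whose antipode part was completed in [St1, St2]. The later construction [ŠS] avoids completions, but for a different total algebra.

The present proof uses none of these results. It rests on three observations.

1. The left completion of the phase space is $\operatorname{End}U(\mathfrak g)$. Its bialgebroid axioms reduce to the algebra axioms of $U(\mathfrak g)$.
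2. The antipode can be read off from the defining relations. The right bialgebroid is then the mirror image of the left one and needs no separate verification.
3. A single coassociative map represents both coproducts. The mixed coassociativity and antipode axioms become the group laws of the Baker–Campbell–Hausdorff series.

**Scope.** The theorem of [MSS] has two cases. Case (ii), on the phase space itself, is proved in full as Theorem A, with two signs corrected. Case (i) asserts the same for the left and right completions, so it requires them to be isomorphic algebras. We show that they are never isomorphic when $\mathfrak g\ne0$. Theorem B proves this, together with the corrected form of case (i).

**Borrowed ideas.** The bialgebroid $\operatorname{End}A$ of a finite-dimensional algebra is in [Lu], and the analogous coproduct on differential operators is in [Xu]. The coproduct is also characterized by a Leibniz rule in [MSS]. It is classical that a finite-dimensional Heisenberg double is an endomorphism algebra [Mo, §9.4]. Obtaining the right bialgebroid from a bijective antipode is an idea of [BS]. The tensors of bounded order in §6 are a concrete form of the filtered cofiltered tensors of [St1].

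## 2. Statement

### The data

Let $k$ be a field of characteristic zero. Let $\mathfrak g$ be a Lie algebra with basis $x_1,\dots,x_n$ and brackets $[x_i,x_j]=C^l_{ij}x_l$. Repeated indices are summed. Put $A=U(\mathfrak g)$, with multiplication $m$ and degree filtration $A_d$. We identify $A^{\rm op}$ with $A$ as a vector space, but write $y_j$ for $x_j$ when it is used as a generator of $A^{\rm op}$.

Let $F=k[[p^1,\dots,p^n]]$, with maximal ideal $\mathfrak m$. Our $p^i$ is the $\partial^i$ of [MSS]. Write $\bar P(p)=P(-p)$. Define matrices over $F$ by
$$
\mathcal C^i_j=C^i_{jl}p^l,\qquad \mathcal O=e^{\mathcal C},\qquad 
\phi=\frac{\mathcal C}{1-e^{-\mathcal C}},\qquad\text{so that}\quad \bar\phi=\phi\,\mathcal O^{-1}.
$$
Define derivations $X_j=\phi^i_j\,\partial/\partial p^i$ and $Y_j=\bar\phi^i_j\,\partial/\partial p^i$. Let $H^L$ be generated by the algebras $A$ and $F$, and $H^R$ by $A^{\rm op}$ and $F$, subject respectively to
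$$
[P,x_j]=X_jP,\qquad\qquad [P,y_j]=Y_jP\qquad(P\in F).\tag{1}
$$

We show in §3 that multiplication gives linear bijections $A\otimes F\to H^L$ and $F\otimes A^{\rm op}\to H^R$. Thus these are the smash products of [MSS]. We also show that they are identified, as algebras containing $F$, by
$$
y_j=x_i(\mathcal O^{-1})^i_j.\tag{2}
$$
Call the common algebra $H$, and its multiplication $\mu$. It has a *left topology*, with basic neighbourhoods $H\mathfrak m^r$, and a *right topology*, with basic neighbourhoods $\mathfrak m^rH$. The respective completions are $\hat H^L=A\hat\otimes F$ and $\hat H^R=F\hat\otimes A^{\rm op}$. The algebra $A$ is discrete. Continuous linear maps are "distributive over formal sums" in the language of [MSS].

For commuting variables $t^i$, put $t=t^ix_i$, so that $e^t\in A[[t]]$. The Baker–Campbell–Hausdorff theorem gives $e^se^t=e^{s*t}$ with $s*t\in\mathfrak g[[s,t]]$. The law $*$ is associative, with unit $0$ and inverse $-t$. The coproduct of $F$ is
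$$
\delta P=P_{(1)}\otimes P_{(2)}:=P(s*t)\in k[[s,t]]=F\hat\otimes F.
$$
As in [MSS], it is the transpose of $m$ under the pairing $\langle P,e^t\rangle=P(t)$.

Let $\alpha:A\to H$ and $\beta:A^{\rm op}\to H$ be the inclusions. Let $\gamma:A\to H$ be the homomorphism with $\gamma(x_j)=\mathcal O^i_jy_i$, whose existence is shown in §5. The structure maps of [MSS] are as follows.

| | left structure | right structure |
|---|---|---|
| base, topology | $A$, left | $A^{\rm op}$, right |
| source, target | $\alpha,\ \beta$ | $\beta,\ \gamma$ |
| balancing relations | $\beta(a)h\otimes h'=h\otimes\alpha(a)h'$ | $h\beta(a)\otimes h'=h\otimes h'\gamma(a)$ |
| coproduct | $\Delta^L(\alpha(a)P)=\alpha(a)P_{(1)}\otimes P_{(2)}$ | $\Delta^R(P\beta(a))=P_{(1)}\otimes P_{(2)}\beta(a)$ |
| counit | $\epsilon^L(\alpha(a)P)=P(0)a$ | $\epsilon^R(P\beta(a))=P(0)a$ |

The coproducts take values in $H\hat\otimes_LH$ and $H\hat\otimes_RH$. Each of these is the completed tensor square, in the relevant topology, modulo the closed span of the balancing relations.

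### The axioms

A *formally completed left bialgebroid* satisfies the following conditions.

* **(B1)** The product is separately continuous, and the factorwise product extends to a separately continuous product on $H\hat\otimes H$. The images of $\alpha$ and $\beta$ commute.
* **(B2)** For the bimodule structure $a.h.b=\alpha(a)\beta(b)h$, the maps $\Delta$ and $\epsilon$ are continuous bimodule maps. The coproduct is coassociative, and both counit composites equal the inclusion into the completion.
* **(B3)** The rule $h\otimes a\mapsto\epsilon(h\alpha(a))$ is an action on $A$ extending the left regular action.
* **(B4)** The coproduct lands in the Takeuchi product, that is, $\Delta(h)(\beta(a)\otimes1)=\Delta(h)(1\otimes\alpha(a))$. It is an algebra map for the factorwise product of representatives.

A *right* bialgebroid is the mirror notion: reverse all products and the order of the tensor factors. A *formally completed symmetric Hopf algebroid* consists of a left and a right bialgebroid on one algebra, and an antihomomorphism $S$, satisfying conditions that in our notation read:

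* **(H1)** $\alpha\epsilon^L\gamma=\gamma$, $\ \beta\epsilon^L\beta=\beta$, $\ \beta\epsilon^R\beta=\beta$, $\ \gamma\epsilon^R\alpha=\alpha$.
* **(H2)** $(\Delta^R\otimes{\rm id})\Delta^L=({\rm id}\otimes\Delta^L)\Delta^R$ and $(\Delta^L\otimes{\rm id})\Delta^R=({\rm id}\otimes\Delta^R)\Delta^L$.
* **(H3)** $S\beta=\alpha$, $\ S\gamma=\beta$, $\ \mu(S\otimes{\rm id})\Delta^L=\beta\epsilon^R$, $\ \mu({\rm id}\otimes S)\Delta^R=\alpha\epsilon^L$.

As noted in [MSS], $\mu$ does not extend continuously to all of $H\hat\otimes H$. The composites in (H2) and (H3) are evaluated term by term on the series in the table. In §6 we prove that this converges and does not depend on the choice of a representative of bounded order.

### The theorems

Put $c_j=C^l_{jl}=\operatorname{tr}\operatorname{ad}x_j$.

**Theorem A.** *These data make $H$ a formally completed symmetric Hopf algebroid. Its antipode $S$ is bijective. It is the unique antihomomorphism that is continuous on $F$ and satisfies $S\beta=\alpha$ and $S(p^i)=-p^i$. Moreover $S(\mathcal O)=\mathcal O^{-1}$, and*
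$$
\begin{gathered}
S(y_j)=x_j,\qquad S(x_j)=y_j-c_j,\qquad S^{-1}(y_j)=x_j+c_j,\\
S^{\pm2}(x_j)=x_j\mp c_j,\qquad S^{\pm2}(y_j)=y_j\mp c_j.
\end{gathered}\tag{3}
$$

In [MSS], $c_j$ has the opposite sign in $S^2(x_j)$ and in $S^{-2}(x_j)=S^{-1}(y_j)$. The signs in (3) are forced by the first two formulas of (3), which agree with [MSS].

**Theorem B.**

1. *The structures extend to make $\hat H^L$ and $\hat H^R$ formally completed left and right bialgebroids, and $\hat H^L\cong\operatorname{End}_kA$. The antipode extends uniquely to homeomorphic anti-isomorphisms $\hat H^R\to\hat H^L$ and $\hat H^L\to\hat H^R$. Axioms (H1)–(H3) hold on the common dense subalgebra $H$.*
2. *If $\mathfrak g\ne0$, the algebras $\hat H^L$ and $\hat H^R$ are not isomorphic. Nor is there a unital antihomomorphism $\hat H^L\to\hat H^L$ with $p^i\mapsto-p^i$.*

## 3. The phase space as an algebra of operators

Let $E=\operatorname{End}_kA=\varprojlim_r\operatorname{Hom}(A_r,A)$, with the inverse limit topology. Write $T\triangleright a$ for the value of $T$ at $a$. Operators act on $A[[t]]$ coefficientwise. They therefore commute with multiplication by scalar series, with differentiation in $t$, and with substitution for $t$.

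The coefficients of $e^t$ are nonzero multiples of the symmetrized monomials. By the Poincaré–Birkhoff–Witt theorem, those of degree at most $r$ form a basis of $A_r$. Hence the *symbol*
$$
\sigma(T)=(T\triangleright e^t)\,e^{-t}
$$
defines a linear bijection $E\to A[[t]]$. An operator $T$ vanishes on $A_r$ exactly when $\sigma(T)$ has no terms of degree at most $r$.

Let $x_j$ act on $A$ by left multiplication, and let $y_j$ act by right multiplication by $x_j$. Let $P\in F$ act by
$$
P\triangleright e^t=P(t)\,e^t.
$$

**Lemma 1.** *These rules embed $H^L$ and $H^R$ in $E$ with the same image $H$, in which (2) holds. Multiplication $A\otimes F\to H^L$ is bijective, and $\hat H^L=E$.*

*Proof.* The matrix of $\operatorname{ad}t$ on $\mathfrak g$ is $-\mathcal C(t)$. The classical formulas for the derivative of an exponential and for conjugation give
$$
\frac{\partial e^t}{\partial t^i}=\int_0^1 e^{u\operatorname{ad}t}(x_i)\,du\;e^t=(\phi^{-1})^l_i(t)\,x_le^t,
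\qquad
e^tx_j=(\mathcal O^{-1})^i_j(t)\,x_ie^t.
$$
The second formula says that (2) holds in $E$. With $X_j$ and $Y_j$ acting in the variables $t$, the two formulas also give
$$
x_je^t=X_je^t,\qquad e^tx_j=Y_je^t.
$$
Therefore
$$
[P,x_j]\triangleright e^t=X_j\big(P(t)e^t\big)-P(t)X_je^t=(X_jP)(t)\,e^t,
$$
and the same computation applies to $y_j$ and $Y_j$. So (1) holds in $E$, and we obtain homomorphisms from $H^L$ and $H^R$ to $E$. Their images agree by (2), since $\mathcal O$ is invertible.

By (1), the products $\alpha(a)P$ span $H^L$, and the products $\beta(a)P$ span $H^R$. They send $e^t$ to $aP(t)\,e^t$ and $e^t\,aP(t)$ respectively. Since $e^t$ is invertible and $A\otimes F$ embeds in $A[[t]]$, both homomorphisms are injective, and so is $A\otimes F\to H^L$.

Finally, $\sigma(\alpha(a)P)=aP(t)$. So $\sigma$ identifies $H\subset E$ with the dense inclusion $A\otimes F\subset A[[t]]$, and the topology induced on $H$ is the left topology. ∎

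**The antipode.** The chain rule gives $\overline{Y_jP}=-X_j\bar P$. Thus reversing products and substituting $y_j\mapsto x_j$, $P\mapsto\bar P$ turns the presentation of $H^R$ into that of $H^L$. This defines an anti-automorphism $S$ of $H$, with
$$
S(P\beta(a))=\alpha(a)\bar P.\tag{4}
$$
In particular, multiplication $F\otimes A^{\rm op}\to H^R$ is bijective too. Also $S\beta=\alpha$ and $S(\mathcal O)=\mathcal O^{-1}$. The uniqueness in Theorem A holds because $\beta(A)$ and $F$ generate $H$, and polynomials are dense in $F$.

Since $S(\mathfrak m^rH)=H\mathfrak m^r$ and $S(H\mathfrak m^r)=\mathfrak m^rH$, the map $S$ exchanges the two topologies. It therefore extends uniquely to homeomorphisms $\hat H^R\to\hat H^L$ and $\hat H^L\to\hat H^R$. The first transports the separately continuous product of $E^{\rm op}$ to $\hat H^R$, extending the product of $H$. Both extensions are then anti-isomorphisms, by continuity.

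## 4. The left bialgebroid

For a vector space $V$ of at most countable dimension, put $M(V)=\operatorname{Hom}(V,A)$. It is an $A$-bimodule through its values. We topologize it as the inverse limit over the finite-dimensional subspaces of $V$. Thus $M(k)=A$, and $M(A)=E$ with the bimodule structure of (B2).

**Lemma 2.** *We have $M(V)\hat\otimes M(W)=\operatorname{Hom}(V\otimes W,A\otimes A)$. Composition with $m$ induces an isomorphism of topological bimodules*
$$
M(V)\hat\otimes_AM(W)\cong M(V\otimes W),\qquad f\otimes g\longmapsto\big(v\otimes w\mapsto f(v)g(w)\big).
$$

*Proof.* If $V$ and $W$ are finite-dimensional, this follows from $M(V)=A\otimes V^*$ and $A\otimes_AA=A$. Passing to the limit gives the first claim in general.

Restrictions to finite-dimensional subspaces are surjective bimodule maps. So an element $T\in\operatorname{Hom}(V\otimes W,A\otimes A)$ lies in the closed span of the balancing relations exactly when each of its restrictions lies in the span of the corresponding relations. By the finite-dimensional case, this means $m\circ T=0$. Finally, $T\mapsto m\circ T$ has the continuous section $B\mapsto B(\cdot)\otimes1$. ∎

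These isomorphisms are natural in $V$ and $W$, associative and unital, as their formula shows. In particular,
$$
E\hat\otimes E=\operatorname{End}(A\otimes A),\qquad E\hat\otimes_LE=\operatorname{Hom}(A\otimes A,A).
$$
Define
$$
\Delta^L(T)=T\circ m,\qquad \epsilon^L(T)=T\triangleright1.\tag{5}
$$
These maps extend those in the table. For the counit, this follows from $P\triangleright1=P(0)$. For the coproduct, it follows from
$$
\alpha(a)P\triangleright(e^se^t)=a\,P(s*t)\,e^se^t=\big(\alpha(a)P_{(1)}\triangleright e^s\big)\big(P_{(2)}\triangleright e^t\big),
$$
since the coefficients of $e^s\otimes e^t$ span $A\otimes A$.

We check the axioms for $E$.

**(B1)** Composition of operators on $A$, or on $A\otimes A$, is separately continuous. Left multiplications commute with right multiplications.

**(B2)** The maps (5) are obtained by applying the contravariant functor $M$ to the product and the unit of $A$. So they are continuous bimodule maps. By Lemma 2, coassociativity reads $T\triangleright((uv)w)=T\triangleright(u(vw))$. The counit laws read $T\triangleright(1u)=T\triangleright u=T\triangleright(u1)$.

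**(B3)** We have $\epsilon^L(T\alpha(a))=T\triangleright a$.

**(B4)** The Takeuchi condition reads $T\triangleright((ua)v)=T\triangleright(u(av))$. An operator $\tilde T$ on $A\otimes A$ represents $\Delta^L(T)$ exactly when $m\tilde T=Tm$. If also $m\tilde U=Um$, then $m\tilde T\tilde U=TUm$. So $\Delta^L$ is multiplicative, and it is clearly unital.

Thus $\hat H^L=E$ is a formally completed left bialgebroid. The dense subalgebra $H$ contains $\alpha(A)$ and $\beta(A)$ and has the same completed tensor powers. So $H$ is one as well.

## 5. The right bialgebroid

Put $\Sigma(h\otimes h')=S(h')\otimes S(h)$. Transporting the left structure along the anti-isomorphism $S$ makes $H$ and $\hat H^R$ formally completed right bialgebroids over $A^{\rm op}$. The transported source, target, counit and coproduct are
$$
S^{-1}\alpha,\qquad S^{-1}\beta,\qquad \epsilon^LS,\qquad \Sigma^{-1}\Delta^LS.
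$$

These are the maps in the table. First, $S^{-1}\alpha=\beta$. Next, (2) gives $S^{-1}(y_j)=\mathcal O^i_jy_i$, so $\gamma$ exists and equals $S^{-1}\beta$. The counit is correct by (4). Finally, $-(s*t)=(-t)*(-s)$ gives $\delta\bar P=\Sigma\,\delta P$, and hence
$$
\Delta^LS(P\beta(a))=(\alpha(a)\otimes1)\,\delta\bar P=\Sigma\big(P_{(1)}\otimes P_{(2)}\beta(a)\big).
$$

The operators in $\gamma(A)=S^{-1}\beta(A)$ commute with $S^{-1}\alpha(A)=\beta(A)$, that is, with all right multiplications. Any such operator is left multiplication by its value at $1$. The linear terms of $P\triangleright e^t=P(t)e^t$ give $P\triangleright x_i=P(0)x_i+(\partial P/\partial p^i)(0)$. Therefore
$$
\gamma(x_j)\triangleright1=\mathcal O^i_j\triangleright x_i=x_j+C^i_{ji}.
$$
It follows that
$$
S^{-1}(y_j)=\gamma(x_j)=x_j+c_j,\qquad \gamma(A)=\alpha(A).\tag{6}
$$
Together with $S(y_j)=x_j$, this gives all of (3).

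By (5), $\epsilon^L\alpha=\epsilon^L\beta={\rm id}$. By transport, $\epsilon^R\beta=\epsilon^R\gamma={\rm id}$. Since $\gamma(A)=\alpha(A)$, all four identities **(H1)** follow.

## 6. The mixed axioms

### Tensors of bounded order

We first specify the spaces on which the maps in (H2) and (H3) act.

Let $H_d$ be the span of products of elements of $F$ and at most $d$ generators $x_j$. By (2), the $y_j$ give the same space. Hence
$$
H_d=\alpha(A_d)F=F\beta(A_d),\qquad S(H_d)=H_d.
$$
By these normal forms, the two topologies induced on $H_d$ have bases $H_d\mathfrak m^r$ and $\mathfrak m^rH_d$. A derivation of $F$ maps $\mathfrak m^{r+1}$ into $\mathfrak m^r$, so (1) gives
$$
\mathfrak m^{r+d}H_d\subset H_d\mathfrak m^r,\qquad H_d\mathfrak m^{r+d}\subset\mathfrak m^rH_d.
$$
Thus the two topologies agree on $H_d\cong A_d\otimes F$, which is complete. Moreover, $S$ is continuous on $H_d$, and $\mu$ extends continuously to $H_d\hat\otimes H_d\to H_{2d}$.

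Define the algebra of *tensors of bounded order* by
$$
H^{[q]}=\bigcup_dH_d^{\hat\otimes q}=A^{\otimes q}\otimes F^{\hat\otimes q}.
$$
It lies in the completion of $H^{\otimes q}$, whichever of the two topologies is used on each factor. We call a subset of $H^{[q]}$ closed, or a map on it continuous, if this holds on each $H_d^{\hat\otimes q}$. Balanced tensor products of bounded order are the quotients of $H^{[q]}$ by the closed spans of the balancing relations.

For $q=2$, call these closed spans $J_L$ and $J_R$. The next lemma shows that the quotients are subspaces of the completed tensor products already in use.

**Lemma 3.** *The maps $H^{[2]}/J_L\to H\hat\otimes_LH$ and $H^{[2]}/J_R\to H\hat\otimes_RH$ are injective.*

*Proof.* By continuity, $J_L$ contains $(\beta(b)\otimes1-1\otimes\alpha(b))H^{[2]}$. So for $Q\in F\hat\otimes F$,
$$
(\alpha(a)\otimes\alpha(b))\,Q\equiv(\beta(b)\alpha(a)\otimes1)\,Q\pmod{J_L}.
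$$
Since $H=\alpha(A)F$, every class has a representative that is a finite sum $\sum_\nu(\alpha(a_\nu)\otimes1)Q_\nu$. Its image in $\operatorname{Hom}(A\otimes A,A)$ sends $e^s\otimes e^t$ to $\sum_\nu a_\nu Q_\nu(s,t)\,e^se^t$. This vanishes only if the representative is zero. Applying $\Sigma$ gives the statement for $J_R$. ∎

### One formula for both coproducts

Both $\Delta=\Delta^L$ and $\Delta=\Delta^R$ satisfy
$$
\Delta(\alpha(a))=\alpha(a)\otimes1,\qquad \Delta(\beta(a))=1\otimes\beta(a),\qquad \Delta(P)=\delta P.\tag{7}
$$
For $\Delta^L$ this follows from (5). For $\Delta^R$, transport gives the same formulas with $\gamma$ in place of $\alpha$, and $\gamma(A)=\alpha(A)$ by (6).

By (B4), a product of representatives represents the coproduct of the product. Hence *each* of the two coproducts is represented in $H^{[2]}$ by *each* of the maps
$$
D(\alpha(a)P)=\alpha(a)P_{(1)}\otimes P_{(2)},\qquad D'(P\beta(a))=P_{(1)}\otimes P_{(2)}\beta(a).
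$$

**Proof of (H2).** By (7) and (B4), either coproduct turns left or right multiplication by $\alpha(a)$ into the same operation on the first factor. Likewise, it turns multiplication by $\beta(a)$ into the same operation on the second factor. By Lemma 3, $D$ has these properties both modulo $J_L$ and modulo $J_R$.

Since $\gamma(A)=\alpha(A)$, it follows that the continuous maps $D\otimes{\rm id}$ and ${\rm id}\otimes D$ from $H^{[2]}$ to $H^{[3]}$ respect the balancing relations. They therefore induce the four maps $\Delta\otimes{\rm id}$ and ${\rm id}\otimes\Delta$ in (H2). Associativity of $*$ gives
$$
(D\otimes{\rm id})D(\alpha(a)P)=(\alpha(a)\otimes1\otimes1)\,P(s*t*u)=({\rm id}\otimes D)D(\alpha(a)P).
$$
This proves both identities (H2). The equality holds in $H^{[3]}$ before any balancing is imposed, so it also holds in each of the completed balanced triple products.

**Proof of (H3).** We already have $S\beta=\alpha$ and $S\gamma=\beta$. These give
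$$
S(\beta(a)h)\,h'=S(h)\,\alpha(a)h',\qquad h\beta(a)\,S(h')=h\,S(h'\gamma(a)).
$$
So the continuous maps $\mu(S\otimes{\rm id})$ and $\mu({\rm id}\otimes S)$ from $H^{[2]}$ to $H$ vanish on $J_L$ and $J_R$ respectively. By Lemma 3, we may evaluate them on any representatives of bounded order. Use $D'$ for $\Delta^L$ and $D$ for $\Delta^R$:
$$
\begin{aligned}
\mu(S\otimes{\rm id})\Delta^L(P\beta(a))&=P\big((-p)*p\big)\,\beta(a)=P(0)\beta(a)=\beta\epsilon^R(P\beta(a)),\\
\mu({\rm id}\otimes S)\Delta^R(\alpha(a)P)&=\alpha(a)\,P\big(p*(-p)\big)=P(0)\alpha(a)=\alpha\epsilon^L(\alpha(a)P).
\end{aligned}
$$

This completes the proofs of Theorem A and Theorem B(1). ∎

## 7. The two completions are different

We prove Theorem B(2). Let $\mathfrak g\neq0$. Then $A$ has countably infinite dimension, and $A^*$ has uncountable dimension. By §3, $\hat H^L=E$ and $\hat H^R\cong E^{\rm op}$.

For $v\in A$ and $f\in A^*$, let $T_{v,f}$ be the operator $a\mapsto f(a)v$. For fixed $f\ne0$, these operators form a nonzero left ideal of $E$ of countable dimension.

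Now take a nonzero right ideal. It contains some $T$ with $T\triangleright u=v\neq0$ for some $u\in A$. It therefore contains $TT_{u,f}=T_{v,f}$ for every $f\in A^*$, and so has uncountable dimension. An isomorphism $E\cong E^{\rm op}$ would carry left ideals of $E$ to right ideals of $E$ of the same dimension. Hence $\hat H^L\not\cong\hat H^R$.

For the last claim, write $e^t=\sum_Kt^Ke_K$, so that the $e_K$ form a basis of $A$. The operator $p^1$ sends $e_{K+(1,0,\dots,0)}$ to $e_K$. It is therefore surjective, and $p^1T=1$ for some $T\in E$. A unital antihomomorphism $S':E\to E$ with $S'(p^1)=-p^1$ would give $-S'(T)\,p^1=1$. This contradicts $p^1\triangleright1=0$. ∎
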